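\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dg}{\dagger}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nb}{\bar n}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal time of validity of the non-Markovian transport equation\\
and onset of the Landau instability for trapped condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-Markovian transport equation for a trapped Bose--Einstein condensate, including its triple production term, is derived from the $N$-body Schr\"odinger equation with a rigorous error bound. We work in the mean-field regime with a bounded interaction, and the stationary condensate may have negative energy modes. The error in the number distribution is $O((1+t)^4/N^2)$ up to times of order $\sqrt{N/\ln N}$, whereas earlier derivations of the collision terms reach powers of $\ln N$. This time is optimal. At an isolated triple resonance the mean depletion reaches $N^{1/2-\eta}$, for any $\eta>0$, within a time of the same order, while the equation predicts almost no change. An isolated quadruple resonance leads to a runaway at times of order $N/\ln N$ if it dominates the nonlinear frequency shift. In the other nondegenerate cases with at most one resonance, the mean depletion remains bounded for times as long as any power of $N$, in spite of the negative energy modes.
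\end{abstract}

\maketitle

\section{Introduction}

A trapped gas of cold atoms is almost isolated, and its excitations have a discrete spectrum. Collisions in such a system do not lose their memory quickly. Whether they can be described by a transport equation, and for how long, is therefore a question that has to be decided from the many-body Schr\"odinger equation.

Several kinetic theories of condensed gases are in use \cite{Gardiner,Zaremba}. Keeping the discrete Bogoliubov spectrum, Nakamura, Sunaga, Mine, Okumura, and Yamanaka obtained a non-Markovian transport equation at one loop in Thermo Field Dynamics (TFD) \cite{NSMOY}. It contains a term that creates three quasi particles at once, and they argued that this term makes the condensate decay when a negative energy mode exists. Their approach has been extended to time-dependent order parameters \cite{NY} and to more complete renormalization conditions \cite{KNY,ONY}. These derivations are formal and give no error estimate.

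Rigorous results are available on short time scales. Bo{\ss}mann, Petrat, Pickl, and Soffer expanded the mean-field dynamics to all orders, with errors that grow exponentially in time \cite{BPPS}. Chen and Hott derived cubic collision terms for a homogeneous gas \cite{CH1,CH2}. Their error in the distribution is $O(e^{c\lambda t}N^{-3/2})$ at coupling $\lambda$ and fixed volume, and they reach $t\sim\lambda^{-2}\sim(\ln N)^2$. For a stationary homogeneous condensate with positive Bogoliubov energies, Benedikter, Boccato, and Morellini recently approximated the wave function by the collisionless dynamics with an error $O(t/\sqrt N)$ \cite{BBM}.

On the side of the instability, it has long been known in classical mechanics that resonances between modes of opposite energy can destabilize a linearly stable equilibrium \cite{Cherry,Markeev,Coppi,Safdi}. Arwas and Cohen identified this mechanism in Bose--Hubbard rings, and studied both the resonant decay and the stability off resonance semiclassically and numerically \cite{AC}. The corresponding few-mode quantum Hamiltonians are those of higher-order squeezing. Their failure to be essentially self-adjoint, the effect of a Kerr term, and their semiclassical dynamics have been analyzed in Refs.~\cite{FBL,Ashhab,Teretenkov}.

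In this paper we treat the full $N$-body problem, with arbitrarily many modes and a thermal initial state. We first show that the equation of Ref.~\cite{NSMOY}, completed by a tadpole term, holds up to $t=c\sqrt{N/\ln N}$ [Eq.~(\ref{result1})]. This requires neither translation invariance, nor positive energies, nor any condition on resonances. We then determine when negative energy modes start to deplete the condensate, for spectra with at most one resonance [Eq.~(\ref{result2}) and Table~\ref{tab}]. Apart from degenerate cases, the onset time is of order $\sqrt{N/\ln N}$, of order $N/\ln N$, or longer than every power of $N$. The first case shows that our time of validity cannot be improved by more than a constant factor. The conditions separating the three cases are the classical ones of Markeev \cite{Markeev}. What is new, to our knowledge, is the error bound on this time scale and the matching upper and lower bounds on the quantum onset times.

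The model is formulated in Sec.~II, and the transport equation is derived in Sec.~III. In Sec.~IV we construct dressed quasi particles and prove the lower bounds on the onset time. Section V gives the upper bounds and explicit examples. We summarize the results and their limitations in Sec.~VI.

\section{Number-Conserving Formulation}

We consider $N$ bosons with the Hamiltonian ($\hbar=1$)
\be
H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}v_{ij}\,,\qquad \ve=N^{-1/2}.
\ee
Here $h$ is bounded below with discrete spectrum, for example $-\nabla^2/2+V$ with a confining potential $V$, or the hopping matrix of a finite lattice. The interaction $v$ is any bounded Hermitian two-body operator that is symmetric under exchange. The condensate wave function $\varphi_0$ is a normalized stationary solution of the mean-field equation,
\be
h_{i0}+v_{i000}=\mu\,\delta_{i0}\,,
\ee
where $v_{ijkl}=\av{\varphi_i\otimes\varphi_j,v\,\varphi_k\otimes\varphi_l}$ in an orthonormal basis. It need not be the ground state. All these data are fixed as $N\to\infty$. Positive constants $c,C$ do not depend on $N$ or $t$, and $N$ is always taken sufficiently large.

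We eliminate the condensate mode by the unitary map of Ref.~\cite{LNSS}, so that no zero mode associated with its phase appears. The map replaces $a_0^\dg a_0$ by $N-\cD$ and $a_i^\dg a_0$ by $a_i^\dg\sqrt{N-\cD}$, where $\cD=\sum_{i\ne0}a_i^\dg a_i$ is the depletion. Up to a constant, $H_N$ becomes
\begin{align}
H={}&\sum(h-\mu)_{ij}a_i^\dg a_j+\sum(v_{i0j0}+v_{i00j})a_i^\dg a_j\,s_0^2
+\frac{\ve^2}{2}\Bigl[\sum v_{ijkl}a_i^\dg a_j^\dg a_la_k+v_{0000}\cD(\cD+1)\Bigr]\notag\\
&+\Bigl[\frac12\sum v_{ij00}a_i^\dg a_j^\dg s_0s_1
+\ve\sum v_{ijk0}a_i^\dg a_j^\dg a_ks_0
-\ve\sum v_{i000}a_i^\dg(\cD+1)s_0+\hc\Bigr] \label{H}
\end{align}
on the subspace $\cD\le N$. The indices are nonzero, and $s_n=[1-\ve^2(\cD+n)]_+^{1/2}$. We extend $H$ to the whole Fock space by keeping only its first term on $\cD>N$. Expansion of the square roots defines the $N$-independent operators $H_j$ in
\be
H=H_0+\sum_{j=1}^p\ve^jH_j+R_p\,. \label{expansion}
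\ee

As in Ref.~\cite{NSMOY}, we assume that there is no dynamical instability. Precisely, we assume that a unitarily implementable Bogoliubov transformation $a_i=\sum_\ell(\mathsf u_{i\ell}b_\ell+\mathsf v_{i\ell}b_\ell^\dg)$, with $\mathsf u$ bounded and $\mathsf v$ Hilbert--Schmidt, gives
\be
H_0=\sum_\ell\omega_\ell b_\ell^\dg b_\ell
\ee
after a constant is subtracted from $H$. The $\omega_\ell$ are real, and tend to $+\infty$ if there are infinitely many modes. Some of them may be negative, which is the situation of the Landau instability. We write $\cN=\sum_\ell b_\ell^\dg b_\ell$ and $\Lambda=\cN+1$. The projection onto $\cN\le M$ is $P_M$, and $|\nu\rangle$ is the state with occupation numbers $\nu=(\nu_\ell)$.

Let $\cP_d$ be the class of normal-ordered polynomials of degree at most $d$ whose coefficients are bounded operators between tensor powers of the one-particle space. The usual number estimates and Wick's theorem \cite{AN} give
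\be
\|X\Lambda^{-d/2}\|<\infty\quad(X\in\cP_d)\,,\qquad
\cP_d\cP_{d'}\subset\cP_{d+d'}\,,\qquad
[\cP_d,\cP_{d'}]\subset\cP_{d+d'-2}\,. \label{calculus}
\ee
The class is the same for the $a$- and the $b$-operators. Indeed, each conversion between a creator and an annihilator, and each contraction, contains the Hilbert--Schmidt kernel $\mathsf v$, and the contraction of $a^\dg a$ is of trace class. Applying this to powers of $\cD$ and $\cN$ and interpolating, we see that the norms $\|\Lambda^s\psi\|$ and $\|(\cD+1)^s\psi\|$ are equivalent for each $s\ge0$.

By Eq.~(\ref{H}), $H_j\in\cP_{j+2}$, and the degrees of its terms have the parity of $j$. Moreover,
\be
\|R_p\Lambda^{-(p+3)/2}\|\le C_p\,\ve^{p+1}. \label{Rp}
\ee
On $\cD\le N/2$ this is Taylor's formula for the square roots. On $\cD>N/2$ it holds term by term, because $\ve^2\cD>1/2$. In particular, vectors with bounded $\cN$ in the domain of $H_0$ are in the domain of $H$. The Duhamel formulas below are first applied to such vectors and then extended by continuity.

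The initial state is the thermal state of the quasi particles with a given distribution $n^0_\ell$, where $\sum_\ell n^0_\ell<\infty$. As in TFD, we represent it by a vector in the doubled space,
\be
\Psi=\sum_\nu\prod_\ell\Bigl[\frac{(n_\ell^0)^{\nu_\ell}}{(1+n^0_\ell)^{\nu_\ell+1}}\Bigr]^{1/2}|\nu\rangle\otimes|\tilde\nu\rangle\,,
\ee
and all operators act on the first factor. For a small $\gamma\in(0,1]$, which we fix,
\be
\|e^{\gamma\cN}\Psi\|^2=\prod_\ell[1-n_\ell^0(e^{2\gamma}-1)]^{-1}<\infty\,.
\ee
We put $\psi(t)=e^{-itH}\Psi$ and denote its expectation values by $\av{\cdot}_t$. Since the subspace $\cD\le N$ is invariant and $\cD$ is conserved on its complement,
\be
\|\Lambda^s\psi(t)\|\le C_sN^s\qquad\text{for all }t. \label{apriori}
\ee
The unphysical component with $\cD>N$ is $O(N^{-\infty})$, i.e., smaller than every power of $1/N$, in all these norms and at all times. Removing it changes none of our results.

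The quantities of interest are
\be
n_\ell(t)=\av{b_\ell^\dg b_\ell}_t\,,\qquad
\Pi_\delta(t)=\av{\mathbf 1(\cD\ge N^\delta)}_t\qquad(0<\delta<1).
\ee
We call the condensate \emph{quiescent} up to a time $T$, which may depend on $N$, if there are vectors $\phi(t)$ with
\be
\|\psi(t)-\phi(t)\|\le C\ve\,,\qquad\|\Lambda^s\phi(t)\|\le C_s\quad\text{for every }s\,,\qquad 0\le t\le T. \label{quiet}
\ee
Because $\cD^{1/2}\le1/\ve$ on the physical subspace, quiescence implies
\be
\av{\cD}_t\le C\,,\qquad\Pi_\delta(t)\le C_\delta/N\,. \label{quiet2}
\ee

\section{Transport Equation for Condensed System}

In this section we bound the moments of $\cN$ and use them to derive the transport equation. The energy cannot be used for this purpose, since $H_0$ need not be bounded below. We use an exponential weight whose exponent decreases in time. Exponential bounds on the depletion in the mean-field dynamics are also studied in Ref.~\cite{GRD}.

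Let $W=P_MWP_M$ be Hermitian, change $\cN$ by at most $q$, and satisfy $\|W\Lambda^{-1}\|\le\Omega$. Its part $W_j$ that changes $\cN$ by $j$ obeys $|\av{\xi,W_j\xi}|\le\Omega\av{\xi,\Lambda\xi}$ by the Schwarz inequality. For $\xi(t)=e^{\gamma(t)\Lambda}e^{-it(H_0+W)}P_M\Psi$ with $0<\gamma(t)\le1$, we therefore have
\be
\frac{d}{dt}\|\xi\|^2=2\dot\gamma(t)\av{\xi,\Lambda\xi}+2\,\mathrm{Im}\sum_{|j|\le q}(e^{j\gamma(t)}-1)\av{\xi,W_j\xi}
\le2[\dot\gamma(t)+C_q\Omega\gamma(t)]\av{\xi,\Lambda\xi}\,.
\ee
The choice $\gamma(t)=\gamma e^{-C_q\Omega t}$ makes the right-hand side vanish. Hence
\be
\|e^{\gamma\cN/2}e^{-it(H_0+W)}P_M\Psi\|\le C\qquad\text{for }0\le t\le\frac{\ln2}{C_q\Omega}\,. \label{confine}
\ee

We apply this with $M=A\ln N$ and $W=P_M\sum_{j=1}^p\ve^jH_jP_M$, for which $\Omega\le C\ve\sqrt M$. Let $\phi(t)=e^{-it(H_0+W)}P_M\Psi$. The cutoff affects only the components of $\phi$ with $\cN>M-p-2$. Duhamel's formula and Eqs.~(\ref{Rp}) and (\ref{confine}) thus give
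\be
\|\psi(t)-\phi(t)\|\le C(1+t)\bigl(\ve^{p+1}+e^{-\gamma M/4}\bigr)\qquad\text{for }t\le c\sqrt{N/\ln N}\,.
\ee
For any given $s\ge1$ we can choose $p$ and $A$ so that this is at most $N^{-2s}$. In particular, the condensate is always quiescent up to $c\sqrt{N/\ln N}$. Furthermore, $\|\Lambda^s(\psi-\phi)\|^2\le\|\psi-\phi\|\,\|\Lambda^{2s}(\psi-\phi)\|\le C$ by Eq.~(\ref{apriori}), so that
\be
\|\Lambda^s\psi(t)\|\le C_s\qquad\text{for }t\le c_s\sqrt{N/\ln N}\,. \label{moments}
\ee

Next we expand the expectation value of $O=\sum_\ell z_\ell b_\ell^\dg b_\ell$, with real $|z_\ell|\le1$. For $X\in\cP_d$, the operator $X(t)=e^{itH_0}Xe^{-itH_0}$ has coefficients of the same norms as $X$, and
\be
\av{X}_t=\av{X(t)}_0+\int_0^t\!ds\,\av{i[H-H_0,X(t-s)]}_s\,.
\ee
We start with $X=O$, insert Eq.~(\ref{expansion}) with $p=3$, and iterate. Each term is left unexpanded as soon as it carries $\ve^4$ or a higher power, with $R_3$ counted as $\ve^4$. There are finitely many such terms, each with at most four time integrals. By Eqs.~(\ref{calculus}), (\ref{Rp}), and (\ref{moments}), their sum is $O(\ve^4(1+t)^4)$, uniformly in $z$.

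The remaining terms are evaluated in the initial state. Those of order $\ve$ and $\ve^3$ are odd in the $b$-operators and vanish. Also $\av{[H_2,O]}_0=0$, because $O$ commutes with the initial density matrix. Therefore
\be
\av{O}_t=\av{O}_0-\ve^2\int_0^t\!ds\int_0^s\!ds'\,\av{[H_1(s'),[H_1(s),O]]}_0+O(\ve^4(1+t)^4)\,. \label{Born}
\ee

To evaluate the double commutator, we write
\be
H_1=\frac16\sum A_{\ell jk}b_\ell^\dg b_j^\dg b_k^\dg+\frac12\sum B_{jk;\ell}b_j^\dg b_k^\dg b_\ell+\sum F_\ell b_\ell^\dg+\hc,
\ee
with coefficients symmetric in the indices of the creators. Let $X_\kappa$ be the part of $H_1$ that changes $\nu$ by the integer vector $\kappa$. Then
\be
-\av{[H_1(s'),[H_1(s),O]]}_0=\sum_\kappa(z\cdot\kappa)\,e^{i\kappa\cdot\omega(s-s')}\av{[X_\kappa^\dg,X_\kappa]}_0\,.
\ee
By Wick's theorem this equals $\sum_\ell z_\ell\,\cC_\ell(s-s';n^0)$, where, with $\nb=1+n$,
\begin{align}
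\cC_\ell(t;n)=\sum_{jk}\Bigl[\;&|B_{jk;\ell}|^2\cos[(\omega_\ell-\omega_j-\omega_k)t]\,(\nb_\ell n_jn_k-n_\ell\nb_j\nb_k)\notag\\
+2&|B_{\ell j;k}|^2\cos[(\omega_\ell+\omega_j-\omega_k)t]\,(\nb_\ell\nb_jn_k-n_\ell n_j\nb_k)\notag\\
+&|A_{\ell jk}|^2\cos[(\omega_\ell+\omega_j+\omega_k)t]\,(\nb_\ell\nb_j\nb_k-n_\ell n_jn_k)\Bigr]
+2\Bigl|F_\ell+\sum_kB_{\ell k;k}n_k\Bigr|^2\cos\omega_\ell t\,. \label{kernel}
\end{align}
The terms in the square brackets have three contractions between the two vertices. They are the Beliaev, Landau, and triple production terms of Ref.~\cite{NSMOY}, written for a general interaction. The last term has a single contraction between the vertices. It describes the displacement of the condensate from the mean-field solution, and is of the same order in $1/N$. The transport equation for a system prepared at $t=0$ is
\be
\dot n^{\rm tr}_\ell(t)=\frac1N\int_0^t\!ds\;\cC_\ell\bigl(t-s;n^{\rm tr}(s)\bigr)\,,\qquad n^{\rm tr}(0)=n^0. \label{transport}
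\ee

The terms cubic in $n$ cancel in Eq.~(\ref{kernel}). Since $H_1\in\cP_3$, the arrays $A$ and $F$ are square summable and $B$ is a bounded operator. Thus $\sum_{jk}|B_{jk;\ell}|^2$ and $\sum_\ell|B_{jk;\ell}|^2$ are uniformly bounded. The factor multiplying $|B_{jk;\ell}|^2$ is always $\pm[n_jn_k-n_\ell(1+n_j+n_k)]$. It follows that $n\mapsto\cC(t;n)$ is bounded and Lipschitz on bounded sets of $\ell^1$, uniformly in $t$.

Picard iteration then gives a unique solution of Eq.~(\ref{transport}) for $t\le c\sqrt N$, with
\be
\sum_\ell|n_\ell^{\rm tr}(t)-n^0_\ell|\le Ct^2/N\,. \label{small}
\ee
Replacing $n^{\rm tr}(s)$ by $n^0$ in the integrated equation therefore costs $O(t^4/N^2)$ and reproduces Eq.~(\ref{Born}). Taking the supremum over $z$, we obtain our first result,
\be
\boxed{\;\sum_\ell|n_\ell(t)-n_\ell^{\rm tr}(t)|\le C\,\frac{(1+t)^4}{N^2}\qquad\text{for }0\le t\le c\sqrt{\frac{N}{\ln N}}\,.\;} \label{result1}
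\ee
A resonant collision changes the distribution by an amount of order $t^2/N$. For $t\ge1$, the error is smaller than this by a factor $O(1/\ln N)$ or better throughout the interval.

\section{Dressed Quasi Particles and Quiescent Condensates}

To go to longer times we need information on the resonances. From now on, let $I$ be a finite set of modes containing all those with $n_\ell^0\ne0$. This is no restriction at zero temperature or on a finite lattice. Let $\cF_I$ be the subspace in which all other modes are empty. Let $\cA$ be the set of finitely supported integer vectors $\kappa$ with $\kappa_\ell\ge0$ for $\ell\notin I$. We assume that there is at most one resonance,
\be
\{\kappa\in\cA:\ \kappa\cdot\omega=0\}=\mathbb Z\,m\,, \label{single}
\ee
where $m$ is supported in $I$. Rationally independent frequencies give $m=0$. If $m$ has entries of both signs, the resonance converts quasi particles into one another. Otherwise we take $m_\ell\ge0$, and the resonance produces
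\be
r=\sum_\ell m_\ell
\ee
quasi particles of zero total energy. In this case we assume $r\ge3$, which excludes zero modes and zero-energy pairs. We write $|\kappa|=\sum_\ell|\kappa_\ell|$.

We remove the nonresonant processes by a normal form of Birkhoff or Schrieffer--Wolff type \cite{SW}. Differences of high frequencies may be arbitrarily small, so we remove only the processes that act on $\cF_I$. Since $\omega_\ell\to+\infty$, only finitely many $\kappa\in\cA$ satisfy both $|\kappa|\le d$ and $|\kappa\cdot\omega|\le1$. Hence the nonzero values of $|\kappa\cdot\omega|$ with $\pm\kappa\in\cA$ and $|\kappa|\le d$ have a positive lower bound.

We split a Hermitian $X\in\cP_d$ as $X^{\rm out}+X^{\rm res}+X^{\rm nr}$. The monomials of $X^{\rm out}$ contain both a creator and an annihilator of modes outside $I$, so $X^{\rm out}$ vanishes on $\cF_I$. Every other monomial changes $\nu$ by some $\kappa\in\pm\cA$. It belongs to $X^{\rm res}$ if $\kappa\cdot\omega=0$, and then it contains only modes of $I$, by Eq.~(\ref{single}). The rest form $X^{\rm nr}$. Their coefficients are finitely many square-summable arrays in the indices outside $I$. Dividing them by $\kappa\cdot\omega$, we obtain an anti-Hermitian element of $\cP_d$ whose commutator $[H_0,\,\cdot\,]$ is $X^{\rm nr}$.

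Let $S=\sum_{j=1}^p\ve^jS_j$. The coefficient of $\ve^j$ in the formal series $e^SHe^{-S}$ is $X_j-[H_0,S_j]$, where $X_j$ depends only on $S_1,\dots,S_{j-1}$. We choose $[H_0,S_j]=X_j^{\rm nr}$ successively. By Eq.~(\ref{calculus}), $X_j$ and $S_j$ belong to $\cP_{j+2}$. We define
\be
K=\sum_{j=1}^p\ve^jK_j\,,\qquad K_j=X_j^{\rm res}\,,\qquad S'=P_NSP_N\,,\qquad U=e^{S'}.
\ee
Thus $K_j$ is a polynomial of degree at most $j+2$ in the modes of $I$, and changes $\nu$ only by multiples of $m$.

We now estimate the error of this construction. The operator $S'$ changes $\cN$ by a bounded amount, so
$\|\Lambda^sS'\Lambda^{-s}-S'\|\le C_s\sum_j\ve^jN^{j/2}\le C_s$. Gronwall's inequality and $\|S'\Lambda^{-3/2}\|\le C\ve$ give
\be
\|\Lambda^se^{zS'}\Lambda^{-s}\|\le C_s\quad(-1\le z\le1)\,,\qquad\|(U^{\pm1}-1)\Lambda^{-3/2}\|\le C\ve\,. \label{U}
\ee
Also $[H_0,S']=P_N[H_0,S]P_N$ is bounded, so $U$ preserves the domain of $H_0$.

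Let $u\in\cF_I$ be a unit vector with $\cN\le N^{\delta'}$, where $\delta'<1$. We apply Taylor's formula of order $p$ in $z$ to $e^{zS'}(H-R_p)e^{-zS'}u$. The cutoff $P_N$ has no effect on the polynomial terms. They give $(H_0+K)u$, plus terms in $\ve^j\cP_{j+2}$ with $j>p$, whose norms on $u$ are at most $CN^{1-(1-\delta')j/2}$.

The integral remainder contains a $(p+1)$-fold commutator acting on $e^{-zS'}u$. We split this vector at $\cN=N^{\delta''}$, with $\delta''=(1+\delta')/2$. The lower part obeys the preceding bound with $\delta''$ in place of $\delta'$. The upper part is $O(N^{-\infty})$ by Eq.~(\ref{U}), while the norm of the commutator is at most a fixed power of $N$. Finally, $R_pU^\dg u$ is bounded by Eqs.~(\ref{Rp}) and (\ref{U}). Therefore, for any $D$ and $\delta'<1$, a sufficiently large $p$ gives
\be
\|(UHU^\dg-H_0-K)u\|\le N^{-D}\|u\|\qquad\text{for }u\in\cF_I\text{ with }\cN\le N^{\delta'}. \label{NF}
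\ee

For a production resonance, the leading part of $K$ is seen on the ladder of states $|km\rangle$, $k=0,1,\dots$, all of which have $H_0=0$. If $r=3$, then $K_1$ is a multiple of $\prod_\ell(b_\ell^\dg)^{m_\ell}$ plus its adjoint, and we denote its restriction to the ladder by $J$. If $r\ge4$, then $K_1=0$, since $H_1$ changes $\cN$ by $\pm1$ or $\pm3$. In this case $J$ denotes the restriction of $K_2$. Using $X_2=H_2+[S_1,H_1]-\frac12[S_1,H_1^{\rm nr}]$, we have
\be
J_{k'k}=\begin{cases}\langle k'm|H_1|km\rangle&(r=3),\\[2pt]
\langle k'm|H_2-H_1H_0^{-1}H_1|km\rangle&(r\ge4).\end{cases}
\ee
The degree of $K_j$ shows that $J$ is tridiagonal. After a change of the phases of the states,
\be
J_{kk}=\beta_k=\beta k^2+\beta'k+\beta''\,,\qquad
J_{k+1,k}=\alpha_k=\alpha\prod_{\ell:\,m_\ell>0}\ \prod_{i=1}^{m_\ell}\Bigl(k+\frac{i}{m_\ell}\Bigr)^{1/2},\qquad\alpha\ge0. \label{J}
\ee
Here $\beta_k=0$ for $r=3$, and $\alpha=0$ for $r\ge5$. The constant $\alpha$ measures the production amplitude, and $\beta$ the nonlinear frequency shift.

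To prove quiescence, we take $u(t)=e^{-it(H_0+P_MKP_M)}P_M\Psi$ with $M\le N^{1/5}$. This vector remains in $\cF_I$. Equations (\ref{U}) and (\ref{NF}) give
\be
\|\psi(t)-U^\dg u(t)\|\le C\ve+Ce^{-\gamma M}+tN^{-D}+\int_0^t\!ds\,\|(1-P_M)Ku(s)\|\,. \label{Duh}
\ee
We use $\phi=U^\dg u$ in Eq.~(\ref{quiet}), and consider three cases.

First, let $r\ge4$ and $M=A\ln N$. Then Eq.~(\ref{confine}) applies with $\Omega\le C\ve^2M$, and the integrand in Eq.~(\ref{Duh}) is $O(e^{-\gamma M/4})$. For large $A$ and $D$, we conclude that the condensate is quiescent up to $cN/\ln N$.

In the other two cases we take $M=N^{1/5}$ and show that all moments of $u(t)$ are bounded for all $t$. The integrand in Eq.~(\ref{Duh}) is then $O(N^{-\infty})$, and the condensate is quiescent up to $N^{D-1}$, with $D$ arbitrary.

Second, let $m$ vanish or have entries of both signs. There are weights $w_\ell>0$, $\ell\in I$, with $w\cdot m=0$. The operator $\sum_{\ell\in I}w_\ell b_\ell^\dg b_\ell$ is comparable to $\cN$ on $\cF_I$ and commutes with $H_0+P_MKP_M$. This bounds the moments.

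Third, let $r\ge4$ and $|\beta|>2\alpha$. The space $\cF_I$ is a direct sum of chains $|\nu+km\rangle$, $k\ge0$, where $\nu-m$ has a negative entry. Each chain is invariant, and $H_0$ is constant on it. Put $y=1+|\nu|$, so that $\Lambda=y+rk$. The operator $G=\ve^{-2}P_MKP_M$ differs from $P_MK_2P_M$ by $O(\ve M^{5/2})=O(1)$ in norm. The diagonal entries of $K_2$ are $\beta k^2+O(y\Lambda)$, and its off-diagonal entries have modulus $\alpha k^2+O(y\Lambda)$. For $u=P_Mu$ in the chain, the triangle inequality gives
\be
\|Gu\|\ge(|\beta|-2\alpha)\|k^2u\|-Cy\|\Lambda u\|\,,\qquad\text{hence}\qquad
\|\Lambda^2u\|\le C\|Gu\|+Cy\|\Lambda u\|\,.
\ee
We apply this to $\Lambda^su$ and use $\|[G,\Lambda^s]u\|\le C_s\|\Lambda^{s+1}u\|$. Young's inequality absorbs $y\Lambda^{s+1}$ and gives
$\|\Lambda^{s+2}u\|\le C_s\|\Lambda^sGu\|+C_sy^{s+2}\|u\|$. By induction,
\be
\|\Lambda^{2n}u\|\le C_n\sum_{i=0}^ny^{2(n-i)}\|G^iu\|\le C_n'\|\Lambda^{2n}u\|\,.
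\ee
The middle expression is conserved in time, and the constants do not depend on the chain. Summing the squares over the chains, we obtain $\|\Lambda^{2n}u(t)\|\le C'_n\|\Lambda^{2n}\Psi\|$, as required.

\section{Resonant Production in Landau Unstable System}

We turn to the remaining nondegenerate cases,
\be
r=3,\ \ \alpha>0\qquad\text{or}\qquad r=4,\ \ |\beta|<2\alpha\,, \label{explosive}
\ee
and put $\sigma=r/2$. The time scale can be guessed as follows. A classical orbit starting at height $k$ on the ladder escapes in a time $(N/k)^{\sigma-1}$, and vacuum fluctuations supply $k\sim\ln N$ with a probability that is only algebraically small in $N$. The proof does not use this picture. We first show that the state reaches a small power of $N$ within the time $(N/\ln N)^{\sigma-1}$, and then that it must continue to $N^\delta$ for any $\delta<1$.

The initial density matrix contains the quasi particle vacuum $|0\rangle$ with the positive weight $\prod_\ell(1+n_\ell^0)^{-1}$. For a lower bound on $\Pi_\delta$ it suffices to consider this state. Given $\delta\in(0,1)$ and $\eta>0$, we choose $\theta\in(0,1/2)$ so small that
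\be
\delta+2\theta<1\,,\qquad(\delta+\theta)\rho<\delta(\sigma-1)+\eta\,,\qquad\text{where }\rho=\sigma-1+\theta\,. \label{theta}
\ee
We set $M=N^{\delta+\theta}$ and $M_0=N^{\delta/10}$, and use Eq.~(\ref{NF}) with $\delta'=\delta+2\theta$ and $D=2$. In the slow time $\tau=t/N^{\sigma-1}$, the amplitudes $u_k=\langle km|Ue^{-itH}|0\rangle$ satisfy
\be
i\partial_\tau u_k=(Gu)_k+e_k\quad(k\le2M)\,,\qquad G=J+\sum_{j\ge1}\ve^jK_{r-2+j}\,,\qquad\|e\|\le1/N\,. \label{ladder}
\ee
The sum is finite, $\|u\|\le1$, and $u(0)$ differs from $(1,0,0,\dots)$ by $O(\ve)$. Let $x$ be multiplication by $k+1$. Let $\zeta_M(k)$ be $1$ for $k\le M$, $0$ for $k\ge2M$, and linear in between. We define
\be
w=\zeta_Mu\,,\qquad Z(\tau)=\|x^{\rho/2}w\|^2\,,\qquad\cT(\tau)=\sum_{k\ge M/2}|u_k|^2\,.
\ee

We begin with a lower bound on $Z$. For this we construct a solution of $i\partial_\tau f=Jf$ that overlaps with the vacuum initially and vanishes identically after a short time. The construction adapts the flatness method of control theory \cite{MRR}, and uses coefficient estimates of the kind known for indeterminate moment problems \cite{BS}.

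Consider a real solution of $\alpha_kz_{k+1}+\beta_kz_k+\alpha_{k-1}z_{k-1}=0$, $k\ge1$. By Eq.~(\ref{J}), $\xi_k=\sqrt{\alpha_k}\,z_k$ satisfies
\be
\xi_{k+1}+\lambda_k\xi_k+[1+O(k^{-2})]\,\xi_{k-1}=0\,,\qquad\lambda_k=\beta_k\alpha_{k+1}^{1/2}\alpha_k^{-3/2}.
\ee
Here $\lambda_{k+1}-\lambda_k=O(k^{-2})$, and $\lambda_k\to\beta/\alpha\in(-2,2)$ by Eq.~(\ref{explosive}). For large $k$, the form $E_k=\xi_k^2+\lambda_k\xi_k\xi_{k-1}+\xi_{k-1}^2$ is therefore uniformly positive definite, and the recurrence gives $E_{k+1}=[1+O(k^{-2})]E_k$. Thus $\xi_k$ is bounded, and $|z_k|\le C(k+1)^{-\sigma/2}$.

We define sequences $Q^{(n)}$ by $JQ^{(0)}=0$, $JQ^{(n)}=Q^{(n-1)}$, and $Q_0^{(n)}=\delta_{n0}$. Take two solutions $z,z'$ as above with $\alpha_k(z'_{k+1}z_k-z_{k+1}z'_k)=1$. Variation of constants gives
$Q_k^{(n)}=\sum_{j<k}(z'_kz_j-z_kz'_j)Q_j^{(n-1)}$ for $n\ge1$. Iterating this formula, we meet the sum
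\be
\sum_{1\le j_1<\dots<j_n}(j_1\cdots j_n)^{-\sigma}\le n^{-\sigma n}\prod_{j\ge1}\Bigl[1+\Bigl(\frac nj\Bigr)^\sigma\Bigr]
\le n^{-\sigma n}\exp\Bigl[n\int_0^\infty\!dy\,\ln(1+y^{-\sigma})\Bigr].
\ee
The integral converges because $\sigma>1$. Consequently $Q^{(n)}_k=0$ for $n>k$, and
\be
|Q_k^{(n)}|\le C_0^{n+1}n^{-\sigma n}(k+1)^{-\sigma/2}\qquad(0^0=1). \label{Q}
\ee

We use the following fact (Theorem 1.3.5 of Ref.~\cite{Hormander}). If $l_1\ge l_2\ge\dots>0$ have a finite sum $\tau_0$, there is a smooth function supported in $[0,\tau_0]$, with integral one, whose $n$-th derivative is bounded by $2^n/(l_1\cdots l_{n+1})$. Integrating it, we obtain a smooth $\chi$ with $\chi=1$ for $\tau\le0$, $\chi=0$ for $\tau\ge\tau_0$, and $|\chi^{(n)}|\le2^n/(l_1\cdots l_n)$. We choose
\be
l_j=4C_0\max(j,L)^{-\sigma}\,,\qquad L=\lfloor\tfrac{\theta}{4}\ln M_0\rfloor\,.
\ee
Then $\tau_0$ is bounded above and below by constant multiples of $(\ln N)^{1-\sigma}$. For $n\ge1$,
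\be
C_0^nn^{-\sigma n}|\chi^{(n)}|\le2^{-n}\max\{1,(L/n)^{\sigma n}\}\le2^{-n}e^{\sigma L/e}\le2^{-n}M_0^{\theta/4}.
\ee
Together with Eq.~(\ref{Q}), this gives
\be
f_k(\tau)=\sum_{n=0}^kQ_k^{(n)}(i\partial_\tau)^n\chi(\tau)\,,\qquad|f_k(\tau)|\le CM_0^{\theta/4}(k+1)^{-\sigma/2}. \label{f}
\ee
By construction, $i\partial_\tau f=Jf$ componentwise, $f(0)=Q^{(0)}$, and $f(\tau_0)=0$.

With $\zeta=\zeta_{M_0}$, Eq.~(\ref{ladder}) implies
\be
-i\frac{d}{d\tau}\av{\zeta f,u}=\av{[\zeta,J]f,u}-\av{(G-J)\zeta f,u}-\av{\zeta f,e}\,.
\ee
The overlap $\av{\zeta f,u}$ changes from $1+O(\ve)$ to zero. The last two terms are $O(\ve M_0^{5/2+\theta/4})$ and tend to zero. The matrix $[\zeta,J]$ has entries $O(M_0^{\sigma-1})$ on $O(M_0)$ sites, all with $k$ of order $M_0$, and there $u=w$. By Eq.~(\ref{f}), the first term is at most
\be
CM_0^{\sigma-1}\,M_0^{\theta/4-\sigma/2}\,M_0^{1/2}\,M_0^{-\rho/2}Z^{1/2}=CM_0^{-\theta/4}Z^{1/2}.
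\ee
Integration and the Schwarz inequality, with $\tau_0\le1$, yield
\be
\int_0^{\tau_0}\!d\tau\,Z(\tau)\ge cM_0^{\theta/2}\,. \label{Zlower}
\ee

Next we bound $Z$ from above in terms of the tail probability $\cT$, using a positive commutator in the manner of Mourre \cite{Mourre}. Suppose that a band matrix has entries $X_{k+n,k}=X_nk^a+X'_nk^{a-1}+O(k^{a-2})$. We call $a$ its degree and $\hat X(\vartheta)=\sum_nX_ne^{in\vartheta}$ its symbol. If $Y$ is another such matrix, of degree $b$, then
\be
[X,Y]_{k+n,k}=\sum_{n_1+n_2=n}(an_2-bn_1)X_{n_1}Y_{n_2}\,k^{a+b-1}+O(k^{a+b-2})\,. \label{symbol}
\ee
Thus the leading coefficients of $i[X,Y]$ have the symbol $a\hat X\,\partial_\vartheta\hat Y-b\hat Y\,\partial_\vartheta\hat X$.

The matrix $J$ has degree $\sigma$ and symbol $\hat J=\beta+2\alpha\cos\vartheta$. By Eq.~(\ref{explosive}), $\hat J(0)>0>\hat J(\pi)$. There is therefore a strictly positive even trigonometric polynomial $g$ with $\int_0^\pi\hat Jg\,d\vartheta=0$: one can take a convex combination of $1+(1\pm\cos\vartheta)^n$ with large $n$. Then $\hat Y(\vartheta)=\int_0^\vartheta\hat Jg\,d\vartheta'$ is an odd trigonometric polynomial. It is positive on $(0,\pi)$, since it first increases and then decreases to zero.

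Let $Y=x^{\theta/2}T[\hat Y]x^{\theta/2}$, where $T[\hat Y]$ is the Hermitian Toeplitz matrix with this symbol. The symbol of $i[J,Y]$ is
\be
\hat\Gamma=\sigma\hat J^2g+2\alpha\theta\,\hat Y\sin\vartheta\,.
\ee
It is strictly positive. Both terms are nonnegative, the second vanishes only at $0$ and $\pi$, and the first is positive there. By Eq.~(\ref{symbol}), $i[J,Y]$ equals $x^{\rho/2}T[\hat\Gamma]x^{\rho/2}$ up to a band matrix with entries $O(x^{\rho-1})$. By Parseval's identity, $T[\hat\Gamma]\ge\min\hat\Gamma>0$.

Applying Eq.~(\ref{symbol}) to each monomial of $G-J$, we see that $[G-J,Y]$ has entries $O(\ve\sqrt M\,x^\rho)$ for $k\le3M$, and $\ve\sqrt M\to0$. Since $\|w\|\le1$, it follows that
\be
\av{w,i[G,Y]w}\ge cZ-C\,.
\ee
Now $i\partial_\tau w=Gw+[\zeta_M,G]u+\zeta_Me$. The commutator $[\zeta_M,G]$ has entries $O(M^{\sigma-1})$ and is supported within a bounded distance of $M\le k\le2M$. On this range $Y$ has entries $O(M^\theta)$. Therefore
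\be
cZ\le\frac{d}{d\tau}\av{w,Yw}+C+CM^\rho\,\cT\,. \label{virial}
\ee

We have $|\av{w,Yw}|\le C\|x^\theta w\|\le CZ^{1/2}$, because $2\theta\le\rho$. At $\tau=0$ this is bounded, by Eq.~(\ref{U}). We multiply Eq.~(\ref{virial}) by $(1-\tau/2\tau_0)^2$ and integrate over $[0,2\tau_0]$. Integration by parts produces an integrand bounded by $C\tau_0^{-1}(1-\tau/2\tau_0)Z^{1/2}$, which is at most $\frac c2(1-\tau/2\tau_0)^2Z+C\tau_0^{-2}$. Hence
\be
\int_0^{\tau_0}\!d\tau\,Z\le\frac{C}{\tau_0}+CM^\rho\int_0^{2\tau_0}\!d\tau\,\cT\,.
\ee
The term $C/\tau_0$ grows at most logarithmically with $N$, while the left-hand side grows at least as a power, by Eq.~(\ref{Zlower}). Thus $\cT\ge M^{-\rho}$ at some $\tau\le2\tau_0$.

It remains to return to the original atoms. Equation (\ref{U}) and the equivalence of the norms defined by $\cD$ and $\cN$ give
\be
\|\mathbf 1(\cN\ge M/2)\,U\,\mathbf 1(\cD<N^\delta)\|\le C_s(N^\delta/M)^s=O(N^{-\infty})\,.
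\ee
The probability of $\cD\ge N^\delta$ is therefore at least $\cT-O(N^{-\infty})$. The strict inequality in Eq.~(\ref{theta}) absorbs all constants, including the weight of the vacuum. We have obtained our second result: under the conditions (\ref{single}) and (\ref{explosive}), for every $\delta\in(0,1)$ and $\eta>0$ there is a constant $C$ such that
\be
\boxed{\;\Pi_\delta(t)\ge N^{-\delta(r/2-1)-\eta}\qquad\text{at some time }t\le C\Bigl(\frac{N}{\ln N}\Bigr)^{r/2-1}.\;} \label{result2}
\ee
For small $\eta$ this exceeds the quiescent bound (\ref{quiet2}) by a power of $N$. We refer to it as a runaway. Table~\ref{tab} combines it with the results of Secs.~III and IV.

\begin{table}[t]
\caption{Onset of the instability under the condition (\ref{single}). The constants $\alpha$ and $\beta$ are defined in Eq.~(\ref{J}). The cases $r\le2$ and $|\beta|=2\alpha$ (which means $\alpha=0$ for $r=3$) are not classified.}
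\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Resonance & Quiescent up to & Runaway by\\ \hline
$r=3$, $\alpha>0$ & $c\sqrt{N/\ln N}$ & $C\sqrt{N/\ln N}$\\
$r=4$, $|\beta|<2\alpha$ & $cN/\ln N$ & $CN/\ln N$\\
$r=4$, $|\beta|>2\alpha$, or $r\ge5$, $\beta\ne0$ & every power of $N$ & \\
$m=0$, or $m$ with entries of both signs & every power of $N$ &
\end{tabular}
\end{ruledtabular}
\end{table}

For $r=3$ we use $\av{\cD}_t\ge N^\delta\Pi_\delta(t)$, with $\delta$ close to one, and $\av{\cN+1}_t\ge c\av{\cD}_t$. For every $\eta>0$ we find
\be
\av{\cD}_t\ge N^{1/2-\eta}\quad\text{and}\quad\sum_\ell n_\ell(t)\ge N^{1/2-\eta}\qquad\text{at some time }t\le C_\eta\sqrt{N/\ln N}\,. \label{result3}
\ee
At such a time the solution of the transport equation has changed only by $O(1/\ln N)$, according to Eq.~(\ref{small}). The time of validity in Eq.~(\ref{result1}) is therefore optimal up to a constant factor.

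Finally, we show that all three time scales occur. Consider a four-site Bose--Hubbard ring threaded by a flux, a model of the type studied in Ref.~\cite{AC},
\be
H_N=\sum_k(1-\cos k+\lambda\sin k)\,a_k^\dg a_k+\frac1N\sum_{x=1}^4a_x^{\dg2}a_x^2\,,
\ee
with the condensate at $k=0$. The Bogoliubov frequencies are
\be
\omega_{\pm\pi/2}=\sqrt2\pm\lambda\,,\qquad\omega_\pi=\sqrt6\,.
\ee
For $\lambda=2$ one of them is negative, but the three are rationally independent. The condensate is Landau unstable and yet quiescent for every power of $N$.

For $\lambda=\sqrt2+\sqrt6/2$, every integer relation is a multiple of $2\omega_{-\pi/2}+\omega_\pi=0$, so $r=3$. Here $H_1=\frac12\sum a_k^\dg a_{k'}^\dg a_{k+k'}+\hc$, with all three momenta nonzero. The Bogoliubov transformation is $a_k=c_k(b_k-x_kb_{-k}^\dg)$, with $c_k>0$ and $0<x_k<1$. For three nonzero momenta with zero sum,
\be
A_{123}=c_1c_2c_3\,(x_1x_2+x_2x_3+x_3x_1-x_1-x_2-x_3)<0\,.
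\ee
Thus $\alpha>0$, and Eq.~(\ref{result3}) applies.

An example with $r=4$ is the three-orbital model
\be
H_N=5a_1^\dg a_1-9a_2^\dg a_2+\frac1N\Bigl[\bigl(2a_1^{\dg2}a_0^2+g\,a_2^\dg a_1^\dg a_1^2+\hc\bigr)+g'a_2^{\dg2}a_2^2\Bigr].
\ee
It has $\omega=(3,-9)$, $m=(3,1)$, and $H_1=0$. The Bogoliubov transformation of mode 1 generates the term $b_1^{\dg3}b_2^\dg$, so $\alpha$ is a nonzero multiple of $|g|$, while $\beta$ equals $g'$ plus a constant. Both signs of $|\beta|-2\alpha$ are realized by varying $g'$.

\section{Summary and Discussions}

We have derived the non-Markovian transport equation of a trapped condensate from the $N$-body dynamics, with an error $O((1+t)^4/N^2)$ up to $t=c\sqrt{N/\ln N}$. This confirms the triple production term of Ref.~\cite{NSMOY} quantitatively. Compared with Ref.~\cite{CH2}, the time of validity is algebraic rather than logarithmic in $N$, and inhomogeneous and Landau unstable condensates are included. On the other hand, Refs.~\cite{BPPS,CH2} allow a time-dependent background, which we do not.

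The equation fails at the end of this interval in a way that its own solution does not reveal. At a triple resonance, a component of small probability runs up the ladder and dominates the mean occupation numbers. No modification that keeps the distribution bounded for $t\ll\sqrt N$ can reproduce Eq.~(\ref{result3}). This applies in particular to the addition of finitely many higher-order collision terms with bounded kernels.

Our results also qualify the proposal of Ref.~\cite{NSMOY} that a negative energy mode is enough to make the condensate decay. In an isolated trap, such a mode does not by itself produce a growing depletion on any algebraic time scale. Among nondegenerate single resonances, only triple and quadruple production cause a runaway on such a scale. The second of these is absent from the one-loop equation.

The results have several limitations. The interaction is bounded, so the contact interaction is covered on a lattice but not in the continuum. The spectrum is fixed as $N\to\infty$, and the constants of Secs.~IV and V depend on the distances from the other resonances. Nothing is claimed for a quasi-continuous spectrum or for a system coupled to a reservoir. As in the earlier rigorous derivations, the distribution changes only slightly within the time of validity, so relaxation to equilibrium is not addressed. Finally, Eq.~(\ref{result2}) locates the onset of the instability, but does not show that a finite fraction of the atoms leaves the condensate. That question, and the case of several coupled resonances, are left open.

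\end{document}
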